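\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{An Elementary Proof of the Peak Point Theorem\\
for Uniform Algebras on Real-Analytic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The peak-point conjecture is false in general, but Anderson and Izzo showed
that it holds for uniform algebras generated by real-analytic functions on
suitable compact subsets of a real-analytic variety. We give a short,
self-contained proof of their theorem. It rests on elementary Gelfand theory,
differentiation of measures, and Stokes' theorem, and it uses neither several
complex variables nor the structure theory of varieties. The proof applies to
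every compact set that is a countable union of real-analytic varieties.%
\footnotetext[1]{2020 {\it Mathematics Subject Classification\/}.
46J10, 46J15, 32E30}
\end{abstract}

\section{Introduction} \label{intro}

Write $C(X)$ for the continuous complex-valued functions on a compact metric
space $X$, normed by $\|f\|_X=\max_X|f|$. A closed, point-separating
subalgebra $A$ of $C(X)$ containing the constants is called a \emph{uniform
algebra} on $X$. The algebra $A=C(X)$ has the following two properties:
\begin{description}
\item[\rm(i)] its maximal ideal space is $X$, that is, each character of $A$
is evaluation at a point of $X$;
\item[\rm(ii)] every $a\in X$ is a peak point, that is, some $g\in A$
satisfies $g(a)=1$ and $|g|<1$ on $X\setminus\{a\}$.
\end{description}
The peak-point conjecture asserted that no other uniform algebra has both.
Cole \cite{cole} refuted it in 1968, and Basener \cite{basener} later found a
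counterexample with smooth generators on a three-sphere.

There are nevertheless positive results. Anderson and Izzo \cite{AI_two}
verified the conjecture for algebras with $C^1$ generators on two-manifolds.
With Wermer, they verified it for polynomial approximation on real-analytic
three-manifolds \cite{AIW_three} and on compact real-analytic varieties in
$\mathbb{C}^n$ \cite{AIW_varieties}. Stout \cite{stout} showed that (ii) can
be dropped from the last result. Our subject is the general theorem of
Anderson and Izzo \cite{AI_varieties}, which allows arbitrary real-analytic
generators.

We call a function \emph{real-analytic on} a compact set $K\subset\R^n$ if it
has a real-analytic extension to some neighborhood of $K$; different functions
may require different neighborhoods. When $K$ lies in a variety $V$, its
interior ${\rm int}(K)$ and its boundary $\partial K$ are taken in $V$.

\begin{theorem}[Anderson and Izzo \cite{AI_varieties}] \label{main_theorem}
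Suppose that $\Omega\subset\R^n$ is open, that $V$ is a real-analytic
subvariety of $\Omega$, and that $K\subset V$ is a compact set whose boundary
$\partial K$ is a real-analytic subvariety of $V$. If a uniform algebra $A$ on
$K$ is generated by functions real-analytic on $K$ and satisfies {\rm(i)} and
{\rm(ii)}, then $A=C(K)$.
\end{theorem}

The proof in \cite{AI_varieties} is a nested induction over two filtrations of
$V$, one by singular sets and one by exceptional sets, where the differentials
of the generators fail to span. It relies on a lemma from \cite{AI_smooth}
bounding the exceptional sets, and on Izzo's approximation theorem
\cite{izzo_manifolds}, which settled a question of Freeman \cite{freeman}.
Samuelsson and Wold \cite{SW} found a shorter route to the approximation
theorem, through the Arens--Calder\'on lemma, a theorem of Manne, and a Cousin
problem with estimates. Izzo \cite{izzo_discs} has since strengthened
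Theorem~\ref{main_theorem} by replacing (ii) with the absence of analytic
discs. His proof retains the filtrations and the approximation theorem, and
adds the Baouendi--Treves theorem and Bishop's discs.

The proof given here uses none of these results. The approximation theorem is
replaced by an algebraic factorization and an estimate at a single point, and
the filtrations are replaced by the choice of a manifold of least dimension.

Let $A^\perp$ be the set of complex Borel measures $\mu$ on $K$ with
$\int f\,d\mu=0$ for every $f\in A$. By the Hahn--Banach theorem, $A=C(K)$
exactly when $A^\perp=\{0\}$. We shall prove the following local statement, in
which no structure is imposed on $K$.

\begin{theorem} \label{support_theorem}
Let $K\subset\R^n$ be compact, and let $A$ be a uniform algebra on $K$ that is
generated by functions real-analytic on $K$ and satisfies {\rm(i)} and
{\rm(ii)}. Let $\Sigma\subset K$ be a real-analytic subvariety of an open set
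$W\subset\R^n$. If $\mu\in A^\perp$ and $\supp(\mu)\cap W\subset\Sigma$, then
$\supp(\mu)\cap W=\emptyset$.
\end{theorem}

Section~\ref{prelims} contains three lemmas and an outline of the argument.
Both theorems are proved in Section~\ref{proof}.

\section{Preliminaries} \label{prelims}

A \emph{real-analytic subvariety} of an open set $W\subset\R^n$ is a subset of
$W$ that, near each point of $W$, is the common zero set of finitely many
real-analytic functions. By a \emph{manifold} we always mean a nonempty
embedded real-analytic submanifold of $\R^n$, of constant dimension and
without boundary. It need not be closed.

From Gelfand theory we need the following facts \cite[Chapter~I]{gamelin}. In
a commutative unital Banach algebra, finitely many elements generate the unit
ideal unless some character annihilates them all. The spectrum of an element
$b$ is the set of values $\chi(b)$, with $\chi$ a character. There is a unital
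homomorphism $\varphi\mapsto\varphi(b)$, defined on functions of one variable
holomorphic near the spectrum of $b$, such that
$\chi(\varphi(b))=\varphi(\chi(b))$ for every character $\chi$.

We also need the Besicovitch differentiation theorem
\cite[Theorem~2.12 and Corollary~2.14]{mattila}. Let $B(a,r)$ be the closed
ball in $\R^n$ with center $a$ and radius $r$. If $\nu$ and $\lambda$ are
positive Radon measures on $\R^n$ and $\sigma\in L^1(\nu)$, then for
$\nu$-almost every $a$,
\begin{equation} \label{eq:besicovitch}
\lim_{r\to0}\frac{1}{\nu(B(a,r))}\int_{B(a,r)}\sigma\,d\nu=\sigma(a)
\quad\text{and}\quad
\lim_{r\to0}\frac{\lambda(B(a,r))}{\nu(B(a,r))}<\infty .
\end{equation}

The first lemma removes all zeros of a function except one. It is a variant of
a step in Rossi's proof of the local maximum modulus principle \cite{rossi}
(see also \cite[III.8]{gamelin}), where a Cousin problem is solved in several
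variables. At a peak point, one variable is enough.

\begin{lemma} \label{factor_lemma}
Let $A$ be a uniform algebra on $X$ satisfying {\rm(i)}, and let $a$ be a peak
point. Suppose that $q\in A$, that $q(a)=0$, and that $\re q>0$ on
$N\setminus\{a\}$ for some open neighborhood $N$ of $a$. Then $q=hk$, where
$h,k\in A$, $k(a)=1$, and $a$ is the only zero of $h$.
\end{lemma}

\begin{proof}
Let $Z$ be the zero set of $q$ and $J$ the closure of the ideal $qA$. The set
$Z'=Z\setminus\{a\}=Z\setminus N$ is compact. By (i), the characters of $A/J$
are the evaluations at points of $Z$. Hence, if $g\in A$ peaks at $a$, the
spectrum of $g+J$ is the disjoint union of $\{1\}$ and the compact set
$g(Z')$. Apply to $g+J$ the function equal to $1$ near $1$ and to $-1$ near
$g(Z')$. This gives $s\in A$ with
\[ s^2-1\in J,\qquad s(a)=1,\qquad s=-1\ \text{on } Z'. \]
Choose $u\in A$ with $\|s^2-4qu-1\|_X<1$. The binomial series gives a square
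root $r\in A$ of $s^2-4qu$, with $r=1$ on $Z$. Put $v=(s+r)/2$ and
$w=(s-r)/2$. Then
\[ vw=qu,\qquad v(a)=1,\qquad w(a)=0,\qquad w=-1\ \text{on } Z'. \]
In particular, $a$ is the only common zero of $q$ and $w$.

For a constant $C>0$ set
\[ k=v+Cq,\qquad l=u+Cw, \]
so that $wk=ql$ and $k(a)=1$. Shrink $N$ so that $\re v>0$ on $N$. Then
$\re k>0$ on $N$. On the compact set $X\setminus N$ the function $|q|+|w|$ has
a positive lower bound, so $|k|+|l|>0$ there once $C$ is large. For such a
$C$, the functions $k$ and $l$ have no common zero, and (i) provides
$\alpha,\beta\in A$ with $\alpha k+\beta l=1$. Let $h=\alpha q+\beta w$. Since
$wk=ql$,
\[ hk=q(\alpha k+\beta l)=q,\qquad hl=w(\alpha k+\beta l)=w. \]
Thus the zeros of $h$ are exactly the common zeros of $q$ and $w$.
\end{proof}

For $a\in X\subset\R^n$, we write \emph{$q\sim|x-a|^2$ on $X$} to mean that
$q(a)=0$ and that $q(x)/|x-a|^2\to1$ as $x\to a$ in $X\setminus\{a\}$. The
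second requirement is vacuous if $a$ is isolated in $X$. Kernels built from
such functions are a standard tool for approximation on totally real
manifolds; see, for instance, \cite{BT,berndtsson}.

\begin{lemma} \label{measure_lemma}
Let $A$ be a uniform algebra on a compact set $K\subset\R^n$ satisfying
{\rm(i)} and {\rm(ii)}. Let $\mu\in A^\perp$ be nonzero, and let
$X=\supp(\mu)$. Then for $|\mu|$-almost every $a\in X$, no $q\in A$ satisfies
$q\sim|x-a|^2$ on $X$.
\end{lemma}

\begin{proof}
The measure $\mu$ annihilates the closure $A_X$ of $A|X$ in $C(X)$, and $A_X$
clearly satisfies (ii). As observed in \cite[Lemma~2.3]{AI_smooth}, it also
satisfies (i). Indeed, a character of $A_X$ acts on $A$ as evaluation at some
$p\in K$ with $|f(p)|\le\|f\|_X$ for all $f\in A$, and taking $f$ to peak at
$p$ shows that $p\in X$.

Write $d\mu=\sigma\,d|\mu|$ with $|\sigma|=1$. Fix $a\in X$ at which
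\eqref{eq:besicovitch} holds for $\nu=|\mu|$ and Lebesgue measure $\lambda$,
and write $B_r=B(a,r)$. Multiplying $\mu$ by a constant, we may assume that
$\sigma(a)=1$. There are then $c,\delta>0$ such that
\begin{equation} \label{eq:balls}
\re\mu(B_r)\ge\tfrac12|\mu|(B_r)
\quad\text{and}\quad |\mu|(B_r)\ge cr^n
\qquad(0<r\le\delta).
\end{equation}

Suppose that $q\in A$ and $q\sim|x-a|^2$ on $X$. Lemma~\ref{factor_lemma},
applied to $A_X$, yields $h\in A_X$ such that $h\sim|x-a|^2$ on $X$ and $a$ is
the only zero of $h$. For $t>0$ let $G_t(x)=(t+|x-a|^2)^{-n}$. For $x\neq a$,
\[ \left|\frac{t+h(x)}{t+|x-a|^2}-1\right|
   \le\left|\frac{h(x)}{|x-a|^2}-1\right| , \]
and the left side vanishes at $x=a$. So, after decreasing $\delta$, we have
for all $t>0$
\[ t+h\neq0\quad\text{and}\quad|(t+h)^{-n}-G_t|\le\tfrac14G_t
   \qquad\text{on } X\cap B_\delta . \]
Choose $\eta>0$ with $|h|\ge2\eta$ on $X\setminus B_\delta$, and let
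$0<t<\min(\eta,\delta^2)$. Then $t+h$ has no zero on $X$. Hence
$(t+h)^{-n}\in A_X$, and
\[ 0=\re\int(t+h)^{-n}\,d\mu\ \ge\
   \re\int_{B_\delta}G_t\,d\mu-\frac14\int_{B_\delta}G_t\,d|\mu|
   -\eta^{-n}\|\mu\| . \]
The nonempty sets $\{x\in B_\delta:G_t(x)\ge y\}$ are balls centered at $a$.
Integrating the first inequality of \eqref{eq:balls} over $y>0$ therefore
gives $\re\int_{B_\delta}G_t\,d\mu\ge\frac12\int_{B_\delta}G_t\,d|\mu|$. Since
$G_t\ge(2t)^{-n}$ on $B_{\sqrt t}$, it follows that
\[ \eta^{-n}\|\mu\|\ \ge\ \frac14\int_{B_\delta}G_t\,d|\mu|
   \ \ge\ \frac c4\,(2t)^{-n}\,t^{n/2}. \]
The right side tends to infinity as $t\to0$, a contradiction.
\end{proof}

The third lemma is all that we need to know about varieties. Its proof uses
the classical device of differentiating a function until its zero set becomes
a smooth hypersurface.

\begin{lemma} \label{manifold_lemma}
Let $Y$ be a nonempty subset of a real-analytic subvariety $\Sigma$ of an open
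set $W\subset\R^n$. Then there is a manifold $M\subset\Sigma$ such that
\begin{description}
\item[\rm(a)] $Y\cap M$ is nonempty and relatively open in $Y$;
\item[\rm(b)] every real-analytic function on $M$ that vanishes on $Y\cap M$
vanishes identically.
\end{description}
\end{lemma}

\begin{proof}
Take an open ball $U\subset W$, centered at a point of $Y$, in which $\Sigma$
is the common zero set of functions real-analytic on $U$. Among the connected
manifolds $M\subset U$ satisfying (a), of which $U$ is one, choose one of
least dimension.

Suppose that a real-analytic function $\rho\not\equiv0$ on $M$ vanishes on
$Y\cap M$. We may take $\rho$ to be real-valued. Since $M$ is connected,
$\rho$ vanishes to finite order at each point. Let $j\ge1$ be the least order
that occurs on $Y\cap M$, and let it occur at $b\in Y\cap M$. In a coordinate
neighborhood $M_0$ of $b$ in $M$, all partial derivatives of $\rho$ of order
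$j-1$ vanish on $Y\cap M_0$, and one of them, say $\tau$, has $d\tau(b)\neq0$.
By the implicit function theorem we can shrink $M_0$ so that
$M'=\{x\in M_0:\tau(x)=0\}$ is a connected manifold of dimension $\dim M-1$.
But $Y\cap M'=Y\cap M_0$, so $M'$ satisfies (a), contrary to the choice
of $M$.

This proves (b). Applying (b) to the functions defining $\Sigma$ in $U$ shows
that $M\subset\Sigma$.
\end{proof}

The lemmas fit together as follows. Lemma~\ref{manifold_lemma} places an open
piece of the support of an annihilating measure in a manifold, and
Lemma~\ref{measure_lemma} forces every point of that manifold to be
exceptional. Conversely, by Stokes' theorem, such a manifold produces an
annihilating measure on a sphere of lower dimension. Since dimensions cannot
decrease forever, neither object can exist.

\section{Proof of Theorems \ref{main_theorem} and \ref{support_theorem}}
\label{proof}

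We begin by deducing Theorem~\ref{main_theorem} from
Theorem~\ref{support_theorem}. Let $\mu\in A^\perp$, and choose an open set
$W\subset\Omega$ with $V\cap W={\rm int}(K)$. Theorem~\ref{support_theorem},
with $\Sigma=V\cap W$, shows that $\supp(\mu)\subset\partial K$. A second
application, with $\Sigma=\partial K$ and $W=\Omega$, shows that $\supp(\mu)$
is empty. Hence $A=C(K)$.

From now on, $K$ and $A$ are as in Theorem~\ref{support_theorem}. Let $A_0$ be
the dense subalgebra of $A$ consisting of the members that are real-analytic
on $K$. Call an $m$-dimensional manifold $M\subset K$ \emph{exceptional} if
\[ df_1\wedge\dots\wedge df_m\equiv0\ \text{ on } M
   \qquad\text{for all } f_1,\dots,f_m\in A_0 . \]
The empty wedge product is $1$, so no zero-dimensional manifold is
exceptional.

\begin{lemma} \label{exceptional_exists}
Let $\Sigma\subset K$ be a real-analytic subvariety of an open set
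$W\subset\R^n$. If some $\mu\in A^\perp$ satisfies
$\emptyset\neq\supp(\mu)\cap W\subset\Sigma$, then $\Sigma$ contains an
exceptional manifold.
\end{lemma}

\begin{proof}
Let $X=\supp(\mu)$, and let $M\subset\Sigma$ be the manifold given by
Lemma~\ref{manifold_lemma} for $Y=X\cap W$. Then $X\cap M=Y\cap M$ is
relatively open in $X$. Let $m=\dim M$, and suppose that
$\omega=df_1\wedge\dots\wedge df_m$ is not identically zero on $M$ for some
$f_1,\dots,f_m\in A_0$. The squared length of $\omega$, in the metric induced
from $\R^n$, is real-analytic on $M$. By (b), the set
\[ E=\{a\in X\cap M:\omega(a)\neq0\} \]
is nonempty. It is relatively open in $X$, so $|\mu|(E)>0$.

Let $a\in E$. The differentials $df_1(a),\dots,df_m(a)$ span the complexified
cotangent space of $M$ at $a$. Hence for $i=1,\dots,n$ there is a complex
linear combination $\ell_i$ of the functions $f_j-f_j(a)$ such that
\[ \ell_i(x)=x_i-a_i+o(|x-a|)\qquad\text{as } x\to a \text{ in } M. \]
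(If $m=0$, then $\ell_i=0$.) Because $X\cap M$ is a neighborhood of $a$ in
$X$, the function $q=\ell_1^2+\dots+\ell_n^2\in A$ satisfies $q\sim|x-a|^2$ on
$X$. Such a function exists for every $a\in E$, which contradicts
Lemma~\ref{measure_lemma}. Thus $M$ is exceptional.
\end{proof}

The next statement is the real-analytic case of \cite[Lemma~2.2]{AI_smooth}.
The idea of applying Stokes' theorem to a small ball for this purpose is due
to Anderson and Izzo; see \cite[Section~2]{AI_local}. There it is combined
with a hypothesis of local approximation, whose place is taken here by
Lemma~\ref{exceptional_exists}.

\begin{lemma} \label{no_exceptional}
The set $K$ contains no exceptional manifold.
\end{lemma}

\begin{proof}
Otherwise, let $M\subset K$ be an exceptional manifold of least dimension $m$.
Then $m\ge1$. Let $D\subset M$ be a closed ball in a real-analytic chart, and
let $S$ be its boundary sphere. Being a compact manifold, $S$ is a
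real-analytic subvariety of $\R^n$. As $\dim S=m-1$, the sphere $S$ is not
exceptional, so there are $f_1,\dots,f_{m-1}\in A_0$ for which
$\omega=df_1\wedge\dots\wedge df_{m-1}$ is not identically zero on $S$. The
formula
\[ \int f\,d\mu=\int_Sf\omega\qquad(f\in C(K)) \]
therefore defines a nonzero measure $\mu$ supported in $S$. (If $m=1$, it is
the difference of the point masses at the two ends of $D$.) For $f\in A_0$,
Stokes' theorem gives
\[ \int f\,d\mu=\int_Ddf\wedge df_1\wedge\dots\wedge df_{m-1}=0, \]
since $M$ is exceptional. Thus $\mu\in A^\perp$. By
Lemma~\ref{exceptional_exists}, with $\Sigma=S$ and $W=\R^n$, the sphere $S$
contains an exceptional manifold. Its dimension is less than $m$, a
contradiction.
\end{proof}

Lemmas~\ref{exceptional_exists} and~\ref{no_exceptional} together prove
Theorem~\ref{support_theorem}, and with it Theorem~\ref{main_theorem}.

\medskip
Two remarks conclude the paper. First, Theorem~\ref{main_theorem} remains true
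for any compact $K\subset\R^n$ that is a countable union of real-analytic
subvarieties $\Sigma_j$ of open sets $W_j$. To see this, suppose that
$\mu\in A^\perp$ is nonzero. Each $\Sigma_j$ is a countable union of compact
sets. By Baire's theorem, applied in $\supp(\mu)$, there are an index $j$ and
an open set $W\subset W_j$ with
$\emptyset\neq\supp(\mu)\cap W\subset\Sigma_j$. This contradicts
Theorem~\ref{support_theorem} for $\Sigma=\Sigma_j\cap W$.

Second, peak functions were used only twice: in Lemma~\ref{factor_lemma} to
disconnect a spectrum, and in Lemma~\ref{measure_lemma} to pass (i) from $A$
to $A_X$. At the first place the Shilov idempotent theorem would serve
instead. We have no such substitute at the second, and we do not claim a new
proof of Izzo's stronger theorem on analytic discs \cite{izzo_discs}.

\end{document}
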